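# A short proof of the parallelotope formula for $q$-decomposition numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chuang, Miyachi and Tan gave a closed formula for the canonical basis vectors of the level one Fock space that are labelled by 4-increasing partitions. We give a short proof by reading the formula as a sum over the vertices of one chamber of a hyperplane arrangement. The proof works for all 2-increasing partitions, and the constant 2 is best possible.

## 1. The theorem

Fix $e\ge2$. The *beads* of a partition $\lambda$ are the integers $\lambda_i-i$ for $i\ge1$. The other integers are *gaps*, and the residue classes modulo $e$ are *runners*.

The $e$-core of $\lambda$ is reached by moves $y\to y-e$. A bead at $b$, with $m$ smaller gaps on its runner, makes the moves starting at $b,b-e,\dots,b-(m-1)e$. The total number $w$ of moves is the *weight* of $\lambda$. A *block* is the set of partitions with a given core and weight.

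Let $v(\lambda)=(v_1\le\dots\le v_w)$ list the starting positions of the moves, with multiplicity. Define $z(\lambda)\in\mathbb Z^w$ by
$$z(\lambda)_i=\#\{\text{gaps of }\lambda\text{ in }(v_i-e,\,v_i]\}.$$
A vector $z$ is *$m$-increasing* if $z_{i+1}-z_i\ge m$ for all $i$, and $\lambda$ is $m$-increasing if $z(\lambda)$ is.

We encode a core by the set $C$ consisting of the least gap on each runner. The sets that arise are the complete residue systems modulo $e$ with sum $\binom e2$.

A partition is *hook-quotient* if the partition read from each runner is a hook or is empty. Suppose the runner of $c\in C$ carries the hook $(r+1,1^t)$. Then the starting positions on that runner form the progression
$$c-te,\ \dots,\ c,\ \dots,\ c+re, \tag{1}$$
and the runner is obtained from that of the core by moving the bead at $c-(t+1)e$ to $c+re$.

For hook-quotient $\lambda$, define a basis $\epsilon^\lambda_1,\dots,\epsilon^\lambda_w$ of $\mathbb Z^w$ from the standard basis $(\mathbf e_i)$ as follows. If $v_i\in C$, put $\epsilon_i^\lambda=\mathbf e_i$. Otherwise put $\epsilon_i^\lambda=\mathbf e_i-\mathbf e_j$, where $v_j=v_i\pm e$ is the next term of (1) in the direction of $c$. Write $\epsilon^\lambda_\Gamma=\sum_{i\in\Gamma}\epsilon^\lambda_i$ for $\Gamma\subseteq\{1,\dots,w\}$. The points $z(\lambda)+\epsilon_\Gamma^\lambda$ form the *parallelotope* $\Pi(\lambda)$. These are the definitions of [CMT, §§3–4].

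Let $G(\mu)=\sum_\lambda d_{\lambda\mu}(q)\lambda$ be the Leclerc–Thibon canonical basis of the Fock space of $U_q(\widehat{\mathfrak{sl}}_e)$.

**Theorem 1.** *Let $\lambda,\mu$ lie in the same block, and let $\mu$ be 2-increasing. Then*
$$d_{\lambda\mu}(q)=\begin{cases}q^{|\Gamma|}&\text{if $\lambda$ is hook-quotient and } z(\mu)=z(\lambda)+\epsilon^\lambda_\Gamma\text{ for some }\Gamma,\\ 0&\text{otherwise.}\end{cases}$$

### Previous work

For 4-increasing $\mu$, this is the main theorem of Chuang, Miyachi and Tan [CMT, Theorem 4.7]. Their proof, the only one I know of, occupies §§3–6 of that paper. It uses:

- a classification of certain orbits of the affine Weyl group on the crystal;
- the Leclerc–Miyachi formula for Rouquier blocks [LM];
- a calculus of bead operations for moving along the edges of a parallelotope;
- a double induction on weight and core, in which each correction term is identified using canonical basis vectors of smaller weight.

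### What is new

The proof below uses none of these four ingredients. It identifies hook-quotient partitions with vertices of a hyperplane arrangement, and the vectors $z$ with labels of chambers (Lemma 2). A pigeonhole argument (Lemma 3) implies that, when two runners are swapped, all correction terms carry the same scalar. Their sum is then bar-invariant automatically, so it need not be identified and no induction on weight is needed. The base case is a product of Chevalley generators acting on disjoint pairs of runners.

The improvement from 4 to 2 is also new. Section 7, which is not needed for Theorem 1, shows that 2 is optimal and recovers the face-to-face property of the parallelotopes.

I retain from [CMT, §6] the comparison of blocks in a Scopes pair, the families of $k+2$ exceptional partitions, and the $\mathfrak{sl}_2$ calculation on one family. All of this is proved afresh below. The duality between arrangements and zonotopal tilings is classical [Z, Lecture 7]. The sum over vertices was suggested by hypertoric category $\mathcal O$ [BLPW], and the particular arrangement by Webster's red and ghost strands [W]. No result from these sources is used.

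## 2. Standard facts

The Fock space is the $\mathbb C(q)$-vector space with the partitions as a basis. We use the following facts; see [LT1, LT2], or the summary in [CMT, §2.3].

**(F1)** There is a bar involution, semilinear for $q\mapsto q^{-1}$, which commutes with the Chevalley generators $E_a,F_a$ for $a\in\mathbb Z/e$. The vector $G(\mu)$ is the unique bar-invariant element of $\mu+\sum_\lambda q\mathbb Z[q]\lambda$.

**(F2)** If $d_{\lambda\mu}(q)\ne0$, then $\lambda$ lies in the block of $\mu$ and is dominated by $\mu$. In particular, the bar involution preserves the span of each block.

Fix a residue $a$. A *slot* is a pair $\{y-1,y\}$ with $y\equiv a \pmod e$; its *left* point is $y-1$ and its *right* point is $y$. Read the slots containing exactly one bead of $\lambda$ in increasing order, writing $L$ or $R$ for the side of the bead. This gives the *word* of $\lambda$.

**(F3)** The divided power $F_a^{(r)}$ sums over all ways of changing $r$ letters $L$ to $R$. Each changed letter contributes a factor $q^{\#L-\#R}$, counting the unchanged letters after it. Likewise $E_a^{(r)}$ sums over all ways of changing $r$ letters $R$ to $L$. Each changed letter contributes $q^{\#R-\#L}$, counting the unchanged letters before it.

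**(F4)** $E_a^{(k)}$ is injective on the span of the partitions whose words have $\#R-\#L=k\ge0$.

The last fact is standard $U_q(\mathfrak{sl}_2)$ theory, since that span is the weight $-k$ space of a direct sum of finite-dimensional modules.

We write $[n]=q^{1-n}+q^{3-n}+\dots+q^{n-1}$, with $[0]=0$. Theorem 1 is trivial for $w=0$, so assume $w\ge1$.

## 3. The arrangement

Fix a core $C$, and let $x_1,\dots,x_w$ be the coordinates on $\mathbb R^w$. The *marks* are the $e+2w$ affine functions
$$c\quad(c\in C),\qquad\qquad x_j-e,\quad x_j+e\quad(1\le j\le w).$$
A *wall* is a hyperplane on which a coordinate equals a mark. Thus the walls are $x_i=c$ and $x_i-x_j=e$ for $i\ne j$. A *chamber* is a connected component of the complement of the walls. The *label* $z(P)\in\mathbb Z^w$ of a chamber $P$ is given by
$$z(P)_i=\#\{\text{marks that are less than }x_i\text{ on }P\}-2i+1 .$$

Crossing the wall $x_i=c$ in the direction of increasing $x_i$ adds $\mathbf e_i$ to the label. Crossing $x_i-x_j=e$ in the direction of increasing $x_i-x_j$ adds $\mathbf e_i-\mathbf e_j$. Hence
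$$z(P')-z(P)=\sum_f\nabla f, \tag{2}$$
where $f$ runs over the distinct functions $\pm(\text{coordinate}-\text{mark})$ that are negative on $P$ and positive on $P'$.

By a *vertex* we mean a point $v(\lambda)$ with $\lambda$ hook-quotient, of core $C$ and weight $w$. Equivalently, it is a strictly increasing integer point whose coordinates on each runner, if there are any, form a progression (1). A *vertex of $P$* is a vertex in the closure $\operatorname{cl}P$.

Exactly $w$ walls pass through the vertex $v=v(\lambda)$. They have the independent equations
$$f_i(x):=\langle\epsilon^\lambda_i,\,x-v\rangle=0\qquad(1\le i\le w).$$
So $v$ is a vertex of exactly $2^w$ chambers $P_\Gamma$, where $f_i>0$ on $P_\Gamma$ if and only if $i\in\Gamma$.

**Lemma 2.**

(a) *Distinct chambers have distinct labels.*

(b) *At the vertex $v(\lambda)$ we have $z(P_\Gamma)=z(\lambda)+\epsilon_\Gamma^\lambda$.*

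(c) *Distinct hook-quotient partitions in a block have distinct vectors $z(\lambda)$.*

*Proof.* (a) Let $P\ne P'$, $p\in P$ and $p'\in P'$. By (2),
$$\langle z(P')-z(P),\,p'-p\rangle=\sum_f\bigl(f(p')-f(p)\bigr)>0.$$

(b) By (2) it suffices to treat $\Gamma=\emptyset$. Let $N(y)$ be the number of marks whose value at $v$ is at most $y$. The core has $\#\{c\in C:c\le y\}$ gaps in $(y-e,y]$. Moving a bead from $v_j-e$ to $v_j$ changes this number by
$$\mathbf 1(v_j-e\le y)-2\cdot\mathbf 1(v_j\le y)+\mathbf 1(v_j+e\le y).$$
Summing over $j$, with $y=v_i$, gives $z(\lambda)_i=N(v_i)-2i$.

Now consider the marks that equal $v_i$ at $v$. On $P_\emptyset$, the one coming from the wall $f_i=0$ is greater than $x_i$. Any other comes from an equation $f_j=x_j-x_i\pm e$, so it is less than $x_i$. Thus $N(v_i)-1$ marks are less than $x_i$ on $P_\emptyset$, and $z(P_\emptyset)_i=N(v_i)-2i$.

(c) Following (1) from $v_i$ to $c$ expresses $x_i-v_i$ as a sum of some of the $f_j$. So $v$ is the coordinatewise maximum of $\operatorname{cl}P_\emptyset$. By (a) and (b), $z(\lambda)$ determines $P_\emptyset$, and hence $v$ and $\lambda$. ∎

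For $z\in\mathbb Z^w$ define
$$V_C(z)=\sum_{z(\lambda)+\epsilon^\lambda_\Gamma=z}q^{|\Gamma|}\lambda ,$$
where $\lambda$ runs over the hook-quotient partitions of core $C$ and weight $w$. By Lemma 2, this is a sum over the vertices of the unique chamber labelled $z$, and it is zero if there is no such chamber. Our task is to show that it is bar-invariant.

*Example.* Let $e=4$ and $C=\{0,1,2,3\}$. The chamber labelled $(1,3)$ is the triangle $x_1<0$, $x_2>3$, $x_2-x_1<4$. Its vertices $(0,4)$, $(0,3)$, $(-1,3)$ give
$$V_C(1,3)=(5,1^3)+q\,(4,2,1^2)+q^2(4,1^4).$$

## 4. Separation of coordinates

Let $P$ be a chamber with 2-increasing label. By the definition of the label, $x_1<\dots<x_w$ on $P$, and **at least four marks lie strictly between any two coordinates**. Say that an affine function *visits* an interval if it takes a value in that interval somewhere on $\operatorname{cl}P$.

**Lemma 3.** *Let $P$ have a 2-increasing label. Let $S\subset\mathbb R$ be an interval such that no translate $S+te$, $t\in\mathbb Z$, contains two elements of $C$. Then each such translate is visited by at most one coordinate.*

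*Proof.* Suppose not, and fix $p\in P$. Among pairs of distinct coordinates $x_i,x_{i'}$ that visit a common translate, choose one with $|p_i-p_{i'}|$ least.

At least four marks lie strictly between $x_i$ and $x_{i'}$ on $P$. Each visits the same translate, because its range on $\operatorname{cl}P$ is an interval lying neither wholly below nor wholly above that translate. So at most one of them is constant, and two of the others have the form $x_j+\delta$ and $x_{j'}+\delta$ with the same $\delta=\pm e$. Then $x_j$ and $x_{j'}$ visit a common translate, and $|p_j-p_{j'}|<|p_i-p_{i'}|$. This is a contradiction. ∎

## 5. Swapping two runners

Fix a residue $a$, and write $E=E_a$ and $F=F_a$. Let $s:\mathbb Z\to\mathbb Z$ interchange the two points of every slot and fix all other integers. It commutes with translation by $e$, and it preserves the order of two distinct integers unless they form a slot. It acts on partitions through their beads, and takes the core $C$ to the core $sC$.

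**Proposition 4.** *Let $z$ be 2-increasing. Then $V=V_C(z)$ is bar-invariant if and only if $\tilde V=V_{sC}(z)$ is.*

*Proof.* Let $c^-,c^+\in C$ lie on the left and right runners of the slots. If they form a slot, then $sC=C$ and there is nothing to prove. Otherwise, after interchanging $C$ and $sC$ if necessary, we can number the slots $S_t=S_0+te$ so that
$$c^-\in S_0,\qquad c^+\in S_k,\qquad k\ge1 .$$
Every partition with core $C$ then has $\#R-\#L=k$.

We shall find a vector $Y$ and bar-invariant scalars $\alpha\ne0$, $\tilde\alpha\ne0$ and $\gamma$ such that
$$E^{(k+1)}V=\alpha Y,\qquad E\tilde V=\tilde\alpha Y,\qquad E^{(k)}V=\tilde V+\gamma FY. \tag{3}$$
This suffices. If $V$ is bar-invariant, then so is $Y$, and hence so is $\tilde V$. If $\tilde V$ is bar-invariant, then so are $Y$ and $E^{(k)}V$, and hence so is $V$, by (F2) and (F4).

Identify the marks and wall equations for $C$ with those for $sC$ by replacing each constant $c$ by $sc$. A label depends only on the signs of these equations. So (2) also holds when $P$ is a chamber for $C$ and $P'$ is a chamber for $sC$.

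Call a vertex *thin* if no slot contains two of its coordinates. By Lemma 3, applied to the real interval spanned by a slot, only thin vertices occur in $V$ and $\tilde V$. The map $v\mapsto sv$ is a bijection between the thin vertices for $C$ and those for $sC$. It corresponds to $\lambda\mapsto s\lambda$ and preserves the equations $f_i$. We divide the thin vertices into two kinds.

**Step 1: ordinary vertices.** Call a thin vertex $v=v(\lambda)$ *ordinary* if some slot $S_t$ with $0\le t\le k$ contains no coordinate of $v$. Then its left coordinates lie in slots before $S_t$, and its right coordinates lie in slots after $S_t$.

The marks on the left runner therefore lie in slots of index at most $t$, and those on the right runner in slots of index at least $t$. So no coordinate forms a slot with a mark, and every wall equation has the same sign at $v$ as at $sv$. By Lemma 2, the coefficient of $\lambda$ in $V$ equals that of $s\lambda$ in $\tilde V$.

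The left beads of $\lambda$ lie before $S_t$, and its right gaps lie in or after $S_t$. Its word thus contains no $L$, and equals $R^k$. Hence
$$E^{(k+1)}\lambda=0,\qquad E(s\lambda)=0,\qquad E^{(k)}\lambda=s\lambda. \tag{4}$$

**Step 2: families.** In any other thin vertex, the slots $S_0,\dots,S_k$ contain coordinates $x_{i_0},\dots,x_{i_k}$. The slots that contain coordinates then form an interval $S_{t_0},\dots,S_{t_1}$, with $t_0\le0$ and $t_1\ge k$.

Fix this interval and the coordinates on the other runners. By (1), there are exactly $k+2$ thin vertices with these data. We call them a *family* and denote them by $v^j$, for $j\in K=\{0,\dots,k+1\}$. In $v^j$:

- $x_{i_t}$ is on the left for $t<j$ and on the right for $t\ge j$;
- the coordinates in slots before $S_0$ are on the same side as $x_{i_0}$;
- the coordinates in slots after $S_k$ are on the same side as $x_{i_k}$.

The corresponding partitions $\lambda^j$ differ only in their words. The slots with exactly one bead are $S_{t_0-1},S_0,\dots,S_{k-1},S_{t_1}$, and the word of $\lambda^j$ is $R^jLR^{k+1-j}$.

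Consider the wall equations
$$g_0=x_{i_0}-c^-,\qquad g_l=x_{i_l}-x_{i_{l-1}}-e\quad(1\le l\le k),\qquad g_{k+1}=c^+-x_{i_k}.$$
They satisfy $\sum_l\nabla g_l=0$. Moreover $g_l(v^j)=\delta_{lj}$ and, in the arrangement for $sC$, $g_l(sv^j)=-\delta_{lj}$. At both $v^j$ and $sv^j$,
$$f_{i_t}=g_t\quad(t<j),\qquad\qquad f_{i_t}=-g_{t+1}\quad(t\ge j). \tag{5}$$
The equations $f_i$ with $i\notin\{i_0,\dots,i_k\}$ are the same at all these vertices. Every remaining wall compares two values that do not lie in a common slot. Its equation therefore has one fixed nonzero sign at all the $v^j$ and $sv^j$.

Thus a chamber having one of these vertices is specified, within its arrangement, by the two sets
$$J=\{l\in K:g_l>0\},\qquad X=\{i\notin\{i_0,\dots,i_k\}:f_i>0\}.$$
The chambers at $v^j$ correspond to all pairs $(J,X)$ with $j\in J$. The chambers at $sv^j$ correspond to all pairs with $j\notin J$. In both cases (5) gives $|\Gamma|=|X|+h_J(j)$, where
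$$h_J(j)=\#\{l\in J:l<j\}+\#\{l\in K\setminus J:l>j\}.$$

For nonempty $J$, put $\tilde J=J$ if $J\ne K$, and $\tilde J=\emptyset$ if $J=K$. Then $(J,X)\mapsto(\tilde J,X)$ is a bijection from these chambers for $C$ to these chambers for $sC$. It preserves labels; for $J=K$ this follows from (2) and $\sum_l\nabla g_l=0$.

By Lemma 2(a), a family therefore either contributes to neither $V$ nor $\tilde V$, or contributes $q^{|X|}u$ and $q^{|X|}\tilde u$ respectively, where
$$u=\sum_{j\in J}q^{h_J(j)}\lambda^j,\qquad\tilde u=\sum_{j\in K\setminus\tilde J}q^{h_{\tilde J}(j)}s\lambda^j .$$

The key point is that **$J$ is the same for all contributing families**. Each such family has a vertex of the one chamber $P$ for $C$ labelled $z$. By Lemma 3, $P$ determines the indices $i_0,\dots,i_k$. It therefore determines the functions $g_l$, and their signs on $P$ determine $J$.

**Step 3: the calculation on one family.** Let $\check\lambda$ be obtained from any $\lambda^j$ by changing its word to $L^{k+2}$. By (F3),
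$$E^{(k+1)}\lambda^j=q^{j-k-1}\check\lambda,\qquad E(s\lambda^j)=q^{-j}\check\lambda,$$
$$F\check\lambda=\sum_{l\in K}q^{k+1-l}s\lambda^l,\qquad E^{(k)}\lambda^j=\sum_{l\ne j}q^{\,j-l+\operatorname{sgn}(l-j)}s\lambda^l .$$

For $A\subseteq K$ put $b_A(j)=\sum_{l\in A}\operatorname{sgn}(j-l)$. As $j$ increases through $A$, this takes the values $1-|A|,\,3-|A|,\dots,|A|-1$. Also
$$h_A(j)=k+1-j+b_A(j)=j-b_{K\setminus A}(j).$$
With $n=|J|\ge1$ and $\tilde n=|K\setminus\tilde J|\ge1$, it follows that
$$E^{(k+1)}u=[n]\check\lambda,\qquad E\tilde u=[\tilde n]\check\lambda. \tag{6}$$

The coefficient of $s\lambda^l$ in $E^{(k)}u$ is $q^{k+1-l}$ times
$$\sum_{j\in J\setminus\{l\}}q^{\,b_J(j)+\operatorname{sgn}(l-j)}=[n-1]+\mathbf 1(l\notin J)\,q^{b_J(l)} .$$
To check this identity, let $J$ have $m$ elements below $l$ and $m'$ above $l$. These give the exponents $2-n,4-n,\dots,2m-n$ and $n-2m',\dots,n-4,n-2$ respectively. If $l\in J$, the two lists join to give $[n-1]$. If $l\notin J$, there is one extra exponent, $2m-n=n-2m'=b_J(l)$.

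Hence
$$E^{(k)}u=[n-1]F\check\lambda+\sum_{l\in K\setminus J}q^{h_J(l)}s\lambda^l .$$
If $J\ne K$, the last sum is $\tilde u$. If $J=K$, it is zero and $\tilde u=F\check\lambda$. In both cases
$$E^{(k)}u=\tilde u+\gamma F\check\lambda,\qquad\text{where }\gamma=[n-1]-\mathbf 1(J=K). \tag{7}$$

The scalars in (6) and (7) are bar-invariant and depend only on $J$, so they are the same for all contributing families. Put $Y=\sum q^{|X|}\check\lambda$, summed over these families. Then (4), (6) and (7) give (3), with $\alpha=[n]$ and $\tilde\alpha=[\tilde n]$. If no family contributes, (3) holds with $Y=0$ and all three scalars equal to 1. ∎

## 6. One convenient core, and the end of the proof

**Lemma 5.** *Let $z$ be 2-increasing, with $z_1\ge0$ and $z_w\le e-1$. Then $V_C(z)$ is bar-invariant for some core $C$.*

*Proof.* Choose $C=\{c_0<\dots<c_{e-1}\}$ with
$$c_r-c_{r-1}=\begin{cases}1&\text{if }r\in\{z_1,\dots,z_w\},\\ e+1&\text{otherwise.}\end{cases}$$
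This is a complete residue system, and a suitable integer translation makes its sum $\binom e2$. Put $c_{-1}=-\infty$, and consider the box
$$P=\prod_{i=1}^w\,(c_{z_i-1},\,c_{z_i}).$$

Since $z$ is 2-increasing, $x_{i+1}-x_i>e$ on $\operatorname{cl}P$. So $P$ is a chamber. The marks below $x_i$ are $z_i$ constants, the $x_j-e$ with $j\le i$, and the $x_j+e$ with $j<i$. Hence $P$ has label $z$. Its vertices are the corners of the box, and at a corner $v$ we have $\Gamma=\{i:v_i=c_{z_i-1}\}$.

Form a partition $\nu$ from the core as follows. For each $i$, move the bead at $c_{z_i}-e$ to $c_{z_i}-1$ if $z_i>0$, and to $c_0$ if $z_i=0$. Different indices $i$ use disjoint sets of runners.

Let $z_i>0$ and $c=c_{z_i}$. The word of $\nu$ for the residue of $c$ is $LL$, and $F_c$ turns it into $LR+q\,RL$. These two terms are the configurations with $v_i=c$ and $v_i=c-1$ respectively. Therefore
$$V_C(z)=\Bigl(\prod_{i:\,z_i>0}F_{c_{z_i}}\Bigr)\nu .$$

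It remains to show that $\nu$ is bar-invariant. If $z_1>0$, then $\nu$ is a core, so it is alone in its block. If $z_1=0$, then $\nu$ has weight 1. Its core $C'$ has least element $c_0$, since the other elements are at least $c_1-e>c_0$. The members of its block arise from the core by moving a bead from $c'-e$ to $c'$, for $c'\in C'$. Among them $\nu$ has strictly the smallest first gap, hence strictly the most parts, so it dominates no other member. In both cases $G(\nu)=\nu$ by (F2). ∎

**Proof of Theorem 1.** Let $\mu$ have core $C$, and put $z=z(\mu)$. Clearly $z_1\ge0$. Also $z_w\le e-1$, because the largest starting position is a bead of $\mu$.

A nonempty core has a removable node, and swapping the two corresponding runners gives a smaller core. So any two cores are connected by swaps. By Lemma 5 and Proposition 4, $V_C(z)$ is bar-invariant.

The partition $\mu$ is hook-quotient. Otherwise the partition on the runner of some $c\in C$ would have second part at least 2. The two largest beads on that runner would then both make a move starting at $c$, and $z$ would have two equal entries.

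By Lemma 2(c), $\mu$ is therefore the unique term of $V_C(z)$ with $\Gamma=\emptyset$. So $V_C(z)\in\mu+\sum_\lambda q\mathbb Z[q]\lambda$, and (F1) gives $G(\mu)=V_C(z)$. ∎

## 7. Complements

### The constant 2 is optimal

Take $e=5$ and the core $\kappa=(7,3,2,1^4)$. For $a,b,c,d\in\{1,2,3\}$, let $\langle abcd\rangle$ be the partition whose beads agree with those of $\kappa$ outside the triples
$$\{-9,-8,-7\},\quad\{-4,-3,-2\},\quad\{1,2,3\},\quad\{6,7,8\}.$$
In the first two triples its only gaps are $a-10$ and $b-5$. In the last two its only beads are $c$ and $d+5$. Then $\kappa=\langle3311\rangle$, and (F3) gives
$$F_3^{(2)}F_2\,\kappa=\langle3213\rangle+q\langle2313\rangle+q\langle3231\rangle+q^2\langle2331\rangle+q^2\langle2212\rangle+q^3\langle2221\rangle .$$
For the residue 2, the first four terms have word $LL$, and the last two have words $LLLR$ and $LLRL$. So $F_2F_3^{(2)}F_2\,\kappa$ lies in $\langle3223\rangle+\sum_\lambda q\mathbb Z[q]\lambda$. By (F1) it equals $G(\mu)$ for
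$$\mu=\langle3223\rangle=(9,4,2^2,1^3).$$
The coefficient of $\langle2222\rangle=(8,4,2^2,1^4)$ in it is $q+q^3$. But $v(\mu)=(-2,2,3,8)$ and $z(\mu)=(1,2,3,4)$. Hence Theorem 1 does not extend to all 1-increasing partitions.

### The tiling

Part (a) below is proved in [CMT, §8] when one of the two partitions is 10-increasing. Part (b) is the combinatorial content of the description of the $\operatorname{Ext}^1$-quiver given there.

**Proposition 6.** *Fix a block.*

(a) *The convex hulls of the parallelotopes of any two hook-quotient partitions are disjoint or meet in a common face.*

(b) *Let $\lambda,\mu$ be 2-increasing. Then $z(\lambda)$ and $z(\mu)$ are the ends of an edge of some parallelotope if and only if $d_{\lambda\mu}(q)=q$ or $d_{\mu\lambda}(q)=q$.*

*Proof.* (a) Choose one equation $f=\text{coordinate}-\text{mark}$ for each wall. By (2) and Lemma 2(b), there is a fixed vector $z^0$ such that the convex hull belonging to any vertex $v$ is
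$$\Bigl\{z^0+\sum_f t_f\nabla f\ :\ 0\le t_f\le1,\ \ t_f=1\text{ if }f(v)>0,\ \ t_f=0\text{ if }f(v)<0\Bigr\}.$$
Suppose $(t_f)$ for $v$ and $(t'_f)$ for $v'$ give the same point. Pairing with $v-v'$ gives
$$\sum_f(t_f-t'_f)\bigl(f(v)-f(v')\bigr)=0.$$
Every term is nonnegative, so every term vanishes. Hence, unless $f(v)=f(v')=0$, we have $t_f=t'_f$, and this value is forced to be 0 or 1 by the signs of $f$. Letting the remaining $t_f$ vary freely gives a face of both convex hulls, and this face is their intersection.

(b) The "if" direction follows from Theorem 1. Conversely, suppose there is such an edge. Then the chambers labelled $z(\lambda)$ and $z(\mu)$ share a facet $Q$. All coordinates are bounded above on $Q$, by the proof of Lemma 2(c). So $\sum_j x_j$ attains its maximum on $Q$ at an extreme point $v$.

Since $v$ is an intersection of walls, each of its coordinates is joined to an element of $C$ by a chain of coordinates differing by $\pm e$. Its coordinates are distinct, by Lemma 3 with $S$ a point. Thus $v$ is a vertex, and at $v$ the two chambers are $P_\Gamma$ and $P_{\Gamma\cup\{i\}}$ for some $\Gamma$ and $i\notin\Gamma$.

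The function $\sum_j(x_j-v_j)$ is a combination of all the $f_j$ with positive coefficients, so maximality forces $\Gamma=\emptyset$. By Lemma 2, $v$ is $v(\lambda)$ or $v(\mu)$, and Theorem 1 gives the result. ∎
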